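\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=22cm,hmarginratio=1:1]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}

\title[Small energy scattering for anharmonic lattices]{Small energy scattering for Fermi--Pasta--Ulam and Klein--Gordon lattices in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
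We study the long time behavior of Fermi--Pasta--Ulam and Klein--Gordon lattices on $\Z^d$. For $d\ge3$ and arbitrary smooth potentials, we prove that every solution which is small in the energy norm scatters to a linear wave. The data need no spatial decay and the potentials need no symmetry. In particular, quadratic forces are allowed in dimension three, where previous results required a higher degree of the nonlinearity. The proof rests on space-time estimates which resemble the inter-dimensional Gagliardo--Nirenberg inequalities behind the dimensional crossover on periodic graphs.

As a consequence, one energy threshold excludes all the non-dispersing solutions at once. We also show that, for the Fermi--Pasta--Ulam lattice, our main estimate is false when $d\le2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the long time behavior of the lattice with energy
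\[
H:=\sum_{n\in\Z^d}\Big(\frac12\dot u_n^2+V(u_n)+\sum_{a=1}^dW(\nabla_au_n)\Big),\qquad \nabla_au_n:=u_{n+e_a}-u_n,
\]
that is, of the real solutions to
\begin{equation}\label{eq}
\ddot u_n+V'(u_n)=\sum_{a=1}^d\big(W'(u_{n+e_a}-u_n)-W'(u_n-u_{n-e_a})\big),\qquad n\in\Z^d .
\end{equation}
The potentials $V,W\in C^4(\R)$ vanish at $0$ together with their first derivatives, and $W''(0)=1$, $V''(0)=m^2$. We suppose that either $V\equiv0$ and $m=0$ (the \emph{Fermi--Pasta--Ulam}, or FPU, lattice), or $m>0$ (the \emph{Klein--Gordon} lattice). Nothing is required of $V'''(0)$ and $W'''(0)$. Thus the forces generically contain a quadratic term, as they do for the Toda and Morse potentials.

Let $Du:=(mu,\nabla_1u,\dots,\nabla_du)$, and let $\Omega:=(D^*D)^{1/2}=(m^2-\Delta)^{1/2}$. This is the Fourier multiplier with symbol
\[
\Omega(k)=\Big(m^2+\sum_{a=1}^d|e^{ik_a}-1|^2\Big)^{1/2},\qquad k\in\T^d=\R^d/2\pi\Z^d .
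\]
A state $(u,\dot u)$ has \emph{finite energy} if $Du$ and $\dot u$ are square summable. We describe it by
\[
z:=\dot u+i\Omega u\in\ell^2(\Z^d;\C),\qquad \|z\|_2^2=\|\dot u\|_2^2+\|Du\|_2^2
\]
(see Section \ref{sec: pre} for the meaning of $\Omega u$ when $m=0$). In this variable the solutions of the linearized equation are $e^{it\Omega}h$, with $h\in\ell^2$. A solution of \eqref{eq} \emph{scatters} if it is global and $e^{-it\Omega}z(t)$ converges in $\ell^2$ as $t\to+\infty$ and as $t\to-\infty$.

Large solutions do not scatter in general. They may blow up \cite{TZ}, and for many potentials there exist, in every dimension, localized time-periodic solutions called breathers \cite{AKK,MA}. When $d=1$ smallness does not help, since the FPU chain with $W'''(0)\ne0$ has solitary waves of arbitrarily small energy \cite{FP}. Higher dimensions are expected to be different. On heuristic and numerical grounds, Flach, Kladko and MacKay \cite{FKM} predicted that the energy of breathers is bounded away from zero from a critical dimension on; see also \cite{Ka}. Weinstein \cite{We} proved the corresponding statement for the ground states of the discrete nonlinear Schr\"odinger equation, and raised the dynamical question of whether solutions below a threshold must disperse. We address this question for \eqref{eq}: \emph{does every solution of small energy scatter?}

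We recall the results closest to ours. Sharp decay rates for the linearized equation were obtained in \cite{Sch,BCH} for $m=0$, and in \cite{SK,BG,CI} for $m>0$. In dimension one, Stefanov and Kevrekidis \cite{SK} and Mielke and Patz \cite{MP} deduced the decay of small localized solutions for forces of high degree. In higher dimension, Cuenin and Ikromov \cite{CI} considered the Klein--Gordon lattice with harmonic $W$ and on-site force $u\pm|u|^{\kappa-1}u$. They proved global space-time bounds for data of small energy if $\kappa\ge19/7$ and $d=3$, or $\kappa>7/3$ and $d=4$. For data which are small in a suitable $\ell^q$ with $q<2$, they proved decay if $\kappa>(13+\sqrt{337})/14\approx2.24$ and $d=3$, or $\kappa>2$ and $d=4$. The generic value $\kappa=2$ is excluded in all these cases.

The FPU lattice has a further difficulty, since $\Omega$ vanishes at $k=0$. Its long wave limit is the quasilinear equation $u_{tt}=\sum_a\partial_aW'(\partial_au)$, which violates the null condition if $W'''(0)\ne0$. In three dimensions, equations of this kind typically develop singularities from arbitrarily small data \cite{Jo}. To our knowledge, it was not known whether small solutions of the three-dimensional FPU lattice with $W'''(0)\neq0$ scatter.

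\medskip

Thresholds also arise for the Schr\"odinger energy on periodic metric graphs. Extending \cite{ADST}, Soave and Villata \cite{SV} showed that on every $2$-periodic graph
\begin{equation}\label{GN}
\|u\|_p^p\le K_p\|u\|_2^{p-2}\|u'\|_2^2\qquad\text{for every }p\in[4,6).
\end{equation}
The key step is to multiply one-dimensional bounds taken along the directions of periodicity. A continuum of exponents is then critical at the same time, which is the \emph{dimensional crossover}. It is used in \cite{SV} to dominate two different powers by the linear part of the energy when the mass is small. Our estimates for the dynamics of \eqref{eq} have a similar form. A product of one-dimensional bounds gives a family of inequalities with the same right hand side as \eqref{GN}, and three members of the family dominate the quadratic and the cubic forces when the energy is small.

\medskip

\noindent\textbf{Main results in dimension $d\ge3$.} The first statement answers the above question.

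\begin{thm}\label{main}
Let $d\ge3$. There exist $\eps_0,C>0$, depending only on $d$, $V$ and $W$, such that for $\|h\|_2\le\eps_0$ the solution of \eqref{eq} with $z(0)=h$ is global and has the following properties.
\begin{enumerate}
\item We have $\|\dot u(t)\|_\infty+\|Du(t)\|_\infty\to0$ as $t\to\pm\infty$, and
\[
\int_\R\big(\|\dot u(t)\|_4^4+\|Du(t)\|_4^4\big)\,dt\le C\|h\|_2^4 .
\]
\item The limits $S_\pm h:=\lim_{t\to\pm\infty}e^{-it\Omega}z(t)$ exist in $\ell^2$. Moreover $H=\frac12\|S_\pm h\|_2^2$, and
\begin{equation}\label{quad}
\sup_{t\in\R}\|e^{-it\Omega}z(t)-h\|_2\le C\|h\|_2^2 .
\end{equation}
\item The maps $S_\pm$ are bi-Lipschitz on $\{\|h\|_2\le\eps_0\}$, and their images contain $\{\|h\|_2\le\eps_0/2\}$.
\end{enumerate}
\end{thm}

By point (3), every small linear wave is the asymptotic state of exactly one solution with $\|z(0)\|_2\le\eps_0$. If the potentials are coercive, the smallness can be expressed through $H$.

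\begin{cor}\label{cor}
Let $d\ge3$. Suppose that $W(s)\ge c\min\{s^2,1\}$ for some $c>0$, and that $V$ satisfies the same inequality if $m>0$. Then there exists $E_0>0$ such that every finite energy solution with $H<E_0$ scatters. Every finite energy solution for which $\|Du(t)\|_\infty$ does not tend to $0$ has $H\ge E_0$.
\end{cor}

For $d\ge3$ this contains the lower bound predicted in \cite{FKM}, with no condition on the frequency of the breather. The same constant $E_0$ bounds from below the energy of quasi-periodic breathers, moving breathers and solitary waves.

The counterpart of \eqref{GN} is the following.

\begin{thm}\label{STGN}
Let $d\ge3$, $p\in(2,\infty)$ and $\tilde p:=2p/(p-2)$. There exists $K_p>0$ such that
\begin{equation}\label{stgn}
\int_\R\|e^{it\Omega}h\|_{\tilde p}^p\,dt\le K_p\|h\|_2^{p-2}\|Dh\|_2^2\qquad\forall h\in\ell^2(\Z^d).
\end{equation}
\end{thm}

For the wave equation on $\R^d$, scaling allows \eqref{stgn} only if $d=3$, where it is a form of the Strichartz estimates. On the lattice the three-dimensional inequality holds for all $d\ge3$. Related lattice estimates, with better exponents at high frequency, can be found in \cite{BCH,CI}. What we need is the gain at low frequency expressed by the factor $\|Dh\|_2^2$, and we give a short direct proof of it.

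\begin{rem}
The case $p=4$ of \eqref{stgn} controls the cubic forces. For the quadratic ones we use that three linear waves cannot be in resonance. In qualitative form this fact is classical in phonon kinetic theory (see e.g. \cite{Sp}), and Lemma \ref{triad} quantifies it. We exploit it through the spaces of Koch and Tataru \cite{KT}, following the method developed for the KP-II equation in \cite{HHK,KL}. Two points are specific to our problem. The single exponent $p=4$ would leave a divergent sum over the low frequencies, and we use $p=3$ and $p=6$ to make it converge. Moreover, when a long wave is forced by two short ones, the usual modulation estimate is too weak. There we use the equation once more, in the spirit of normal forms \cite{Sh,GN}.
\end{rem}

\noindent\textbf{Main result in dimension $d\le2$.} For the FPU lattice, the range of dimensions in Theorem \ref{main} cannot be enlarged.

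\begin{prop}\label{low}
Let $d\le2$, $V\equiv0$ and $W'''(0)\ne0$. There are no constants $\eps_0,C>0$ such that \eqref{quad} holds whenever $\|h\|_2\le\eps_0$.
\end{prop}

As recalled above, for $d=1$ scattering itself fails. For $d=2$ we do not decide whether small solutions scatter: Proposition \ref{low} only shows that they do not obey the perturbative bound \eqref{quad}. We also make no attempt to find the optimal value of $E_0$.

\medskip

\noindent\textbf{Structure of the paper and notation.} Section \ref{sec: pre} contains the preliminary material. Section \ref{sec: lin} deals with the linear problem and with Theorem \ref{STGN}. The cases $d\ge3$ and $d\le2$ of the nonlinear problem are treated in Sections \ref{sec: high} and \ref{sec: low}.

We write $\|\cdot\|_q$ for the norm of $\ell^q(\Z^d)$, $L^p\ell^q$ for $L^p(\R;\ell^q(\Z^d))$, and $\hat f(k)=\sum_nf_ne^{-ik\cdot n}$. In Sections \ref{sec: pre}--\ref{sec: high}, the letters $\lambda,\mu,\nu$ denote numbers in $2^\Z$ not larger than $2\max\Omega$. We let $P_\lambda$ be the multiplier whose symbol is the indicator function of $\{\lambda/2<\Omega(k)\le\lambda\}$, and $f_\lambda:=P_\lambda f$. The $P_\lambda$ are mutually orthogonal projections of $\ell^2$, and their sum is the identity. The constants $c,C>0$ may change from line to line, and never depend on $\lambda,\mu,\nu$.

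\section{Preliminaries}\label{sec: pre}

We first write \eqref{eq} as a first order equation. The multiplier $\cR:=D\Omega^{-1}=(\cR_0,\dots,\cR_d)$ is an isometry of $\ell^2(\Z^d;\C)$ into $\ell^2(\Z^d;\C^{d+1})$, and it maps real sequences to real sequences. If $r=Du\in\ell^2$, then $D_ar_b=D_br_a$ for all $a,b$. Hence $\hat r(k)$ is parallel to the symbol of $D$ for a.e.\ $k$, that is, $r=\cR\cR^*r$. Conversely, any $r$ in the range of $\cR$ satisfies these relations, and so has the form $Du$. We define $\Omega u:=\cR^*Du$. Then $(u,\dot u)\mapsto z$ is a bijection between the finite energy states (with $u$ taken up to a constant if $m=0$) and $\ell^2(\Z^d;\C)$.

Let $N(r):=(N_0(r_0),\dots,N_d(r_d))$, where $N_a(s):=W'(s)-s$ for $a\ge1$, while $N_0(s):=m^{-1}V'(s/m)-s$ if $m>0$, and $N_0:=0$ if $m=0$. Equation \eqref{eq} reads $\ddot u=-D^*(r+N(r))$, or equivalently
\begin{equation}\label{z}
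\dot z=i\Omega z-D^*N(r),\qquad r=Du=\im\cR z .
\end{equation}
This is an ordinary differential equation in $\ell^2$ with a locally Lipschitz vector field. Therefore the Cauchy problem has a unique maximal solution, and $H$ is conserved. By Taylor's formula, $N(r)=B(r,r)+N^{(3)}(r)$, where $B(r,r'):=(b_ar_ar'_a)_a$ with $b_a=N_a''(0)/2$. For $|r|,|r'|\le1$,
\begin{equation}\label{taylor}
|N(r)-N(r')|\le C(|r|+|r'|)|r-r'|,\qquad |N^{(3)}(r)-N^{(3)}(r')|\le C(|r|+|r'|)^2|r-r'| .
\end{equation}

The next lemma measures how far three waves are from resonance.

\begin{lem}\label{triad}
Let $k^1+k^2+k^3=0$ in $\T^d$, and suppose that the numbers $\Omega_j:=\Omega(k^j)$ satisfy $\Omega_1\le\Omega_2\le\Omega_3$. Then $\Omega_3\le\Omega_1+\Omega_2$ and, for every choice of the signs,
\[
|\pm\Omega_1\pm\Omega_2\pm\Omega_3|\ge\frac{\Omega_1\Omega_3^2}{48\,(d+m^2/2)} .
\]
\end{lem}

\begin{proof}
Let $\theta^1=0$, $\theta^2=k^3$, $\theta^3=-k^2$, and let $v_1,v_2,v_3$ be an orthonormal basis of $\R^3$. The points
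\[
X_j:=\big(e^{i\theta^j_1},\dots,e^{i\theta^j_d},\ mv_j/\sqrt2\big)\in\C^d\times\R^3
\]
satisfy $|X_j|^2=d+m^2/2$, and $|X_j-X_l|=\Omega(\theta^j-\theta^l)$ for $j\ne l$. Thus $\Omega_1,\Omega_2,\Omega_3$ are the sides of a triangle inscribed in a sphere. In particular $\Omega_3\le\Omega_1+\Omega_2$, and the smallest value of $|\pm\Omega_1\pm\Omega_2\pm\Omega_3|$ is $\delta:=\Omega_1+\Omega_2-\Omega_3$.

We may suppose that $\Omega_1>0$. Three distinct points of a sphere are not collinear, and the radius $\varrho$ of the circle through them satisfies $\varrho^2\le d+m^2/2$. The area of the triangle is $\Omega_1\Omega_2\Omega_3/(4\varrho)$, so that by Heron's formula
\[
\frac{\Omega_1^2\Omega_2^2\Omega_3^2}{\varrho^2}=\delta\,(\Omega_1+\Omega_2+\Omega_3)(\Omega_3+\Omega_1-\Omega_2)(\Omega_3+\Omega_2-\Omega_1)\le\delta\cdot3\Omega_3\cdot2\Omega_1\cdot2\Omega_3 .
\]
Hence $\delta\ge\Omega_1\Omega_2^2/(12\varrho^2)$, and it remains to note that $\Omega_2\ge\Omega_3/2$.
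\end{proof}

\subsection{Functions of bounded quadratic variation}

The material of this subsection is standard \cite{KT,HHK}; we include the short proofs. For $\sigma\in\{+,-\}$, let $\cV_\sigma$ be the Banach space of the right-continuous $f:\R\to\ell^2$ such that, with $F(t):=e^{-i\sigma t\Omega}f(t)$,
\[
\|f\|_{\cV_\sigma}:=\sup_t\|F(t)\|_2+\sup_{t_0<\dots<t_J}\Big(\sum_{j=1}^J\|F(t_j)-F(t_{j-1})\|_2^2\Big)^{1/2}<\infty .
\]
For such $f$ the limits $F(\pm\infty)$ exist. A Fourier multiplier with bounded symbol acts on $\cV_\sigma$, with norm at most the supremum of the modulus of the symbol. Complex conjugation commutes with $P_\lambda$, and is an isometry of $\cV_+$ onto $\cV_-$.

Fix a Schwartz function $\chi$ on $\R$ with $\int\chi=1$, whose Fourier transform is supported in $[-1,1]$. For $M>0$ let $\chi_M(t):=M\chi(Mt)$, and for $f\in\cV_\sigma$ let
\[
Q_{<M}f(t):=e^{i\sigma t\Omega}(\chi_M*F)(t),\qquad Q_{\ge M}f:=f-Q_{<M}f .
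\]
The sign in these operators is always that of the space containing $f$. They commute with the $P_\lambda$.

\begin{lem}\label{mod}
For $f\in\cV_\sigma$ and $M>0$ we have $\|Q_{<M}f\|_{\cV_\sigma}\le C\|f\|_{\cV_\sigma}$ and
\begin{equation}\label{mod1}
\|Q_{\ge M}f\|_{L^2\ell^2}\le CM^{-1/2}\|f\|_{\cV_\sigma}.
\end{equation}
If moreover $(\partial_t-i\sigma\Omega)f\in L^2\ell^2$, then
\begin{equation}\label{mod2}
\|Q_{\ge M}f\|_{L^2\ell^2}\le CM^{-1}\|(\partial_t-i\sigma\Omega)f\|_{L^2\ell^2}.
\end{equation}
\end{lem}

\begin{proof}
The first bound is Minkowski's inequality, which also gives
\[
\|Q_{\ge M}f\|_{L^2\ell^2}\le\int_\R|\chi_M(s)|\,\|F-F(\cdot-s)\|_{L^2\ell^2}\,ds .
\]
Now
\[
\|F-F(\cdot-s)\|_{L^2\ell^2}^2=\int_0^{|s|}\sum_{j\in\Z}\|F(t+js)-F(t+(j-1)s)\|_2^2\,dt\le|s|\,\|f\|_{\cV_\sigma}^2,
\]
whence \eqref{mod1}. The same quantity is at most $s^2\|\dot F\|_{L^2\ell^2}^2$, whence \eqref{mod2}.
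\end{proof}

\begin{lem}\label{transfer}
Let $p\in(2,\infty)$ and $q\ge2$. Suppose that $\|e^{it\Omega}h\|_{L^p\ell^q}\le A\|h\|_2$ whenever $h=P_\lambda h$. Then $\|f\|_{L^p\ell^q}\le C_pA\|f\|_{\cV_\sigma}$ whenever $f=P_\lambda f\in\cV_\sigma$.
\end{lem}

\begin{proof}
Let $\|f\|_{\cV_\sigma}=1$. For a fixed $j\ge0$, set $t_0=-\infty$ and $t_{l+1}=\inf\{t>t_l:\|F(t)-F(t_l)\|_2>2^{-j}\}$. By right-continuity $t_{l+1}>t_l$, and $\|F(t_{l+1})-F(t_l)\|_2\ge2^{-j}$ if $t_{l+1}$ is finite. Hence at most $4^j$ of the $t_l$ are finite. The step function $F_j$ equal to $F(t_l)$ between $t_l$ and $t_{l+1}$ satisfies $\sup_t\|F-F_j\|_2\le2^{-j}$.

With $F_{-1}:=0$, the difference $F_j-F_{j-1}$ has at most $C4^j$ steps, each of norm at most $C2^{-j}$. Applying the assumption on each step, we find $\|e^{i\sigma t\Omega}(F_j-F_{j-1})\|_{L^p\ell^q}\le CA\,4^{j/p}2^{-j}$. This is summable in $j$ since $p>2$.
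\end{proof}

\section{The linear problem}\label{sec: lin}

In this section $d\ge3$. The kernel of $e^{it\Omega}$ does not split along the directions of periodicity, but the kernel $K_s$ of $e^{is\Omega^2}$ does. Indeed
\[
|K_s(n)|=\prod_{a=1}^d|J_{n_a}(2s)|,
\]
where $J_l$ is the Bessel function. We multiply three one-dimensional bounds for these factors, and then write $e^{it\Omega}$ as a superposition of the operators $e^{is\Omega^2}$. Time integrals of products of Bessel functions were used for resolvent estimates in \cite{KM}. We shall apply van der Corput's lemma \cite[Chapter VIII]{St}: on an interval, $|\int e^{i\phi}|\le C/\inf|\phi'|$ if $\phi'$ is monotone, and $|\int e^{i\phi}|\le C/\inf|\phi''|^{1/2}$. The second bound also holds with a fixed smooth amplitude.

\begin{lem}\label{bessel}
For every $S>0$ and $n\in\Z^d$ we have $\int_S^{2S}|K_s(n)|\,ds\le CS^{-1/2}$.
\end{lem}

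\begin{proof}
Let $l\ge0$ be an integer, let $s>0$ with $s\ne l$, and set $\rho:=\min\{s,|s-l|\}$. We first check the classical bound
\begin{equation}\label{J}
|J_l(s)|\le C(s\rho)^{-1/4}.
\end{equation}
We have $\pi J_l(s)=\operatorname{Re}\int_0^\pi e^{i\phi}$, where $\phi(x)=s\sin x-lx$ and $\phi'$ is monotone. Let $\theta:=(\rho/s)^{1/2}\le1$. On $[\theta,\pi-\theta]$ we have $|\phi''|\ge s\theta/2$, so this interval contributes at most $C(s\theta)^{-1/2}=C(s\rho)^{-1/4}$. On $[0,\theta]$ we have $|\phi'|\ge|s-l|-s\theta^2/2\ge\rho/2$, and on $[\pi-\theta,\pi]$ we have $|\phi'|\ge s\cos1\ge\rho/2$. These two intervals contribute at most $C\min\{\theta,\rho^{-1}\}\le C(\theta/\rho)^{1/2}=C(s\rho)^{-1/4}$. This proves \eqref{J}.

Since $|J_{-l}|=|J_l|$, we deduce that for every $l\in\Z$
\[
\int_S^{2S}|J_l(2s)|^3\,ds\le CS^{-3/4}\int_S^{2S}\big(s^{-3/4}+\big|2s-|l|\big|^{-3/4}\big)\,ds\le CS^{-1/2}.
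\]
We conclude by H\"older's inequality on the first three factors of $|K_s(n)|$, bounding the other factors by $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{STGN}]
Fix $\psi\in C_c^\infty((1/8,2))$ with $0\le\psi\le1$ and $\psi=1$ on $[1/4,1]$. Let
\[
A_\lambda:=e^{\Delta/\lambda^2}\psi(\Omega^2/\lambda^2).
\]
The symbol of $A_\lambda$ takes values in $[0,1]$, and is at least $e^{-1}$ where $\lambda/2<\Omega(k)\le\lambda$. We claim that
\begin{equation}\label{disp}
\|A_\lambda e^{it\Omega}\|_{\ell^1\to\ell^\infty}\le C\lambda^2|t|^{-1}.
\end{equation}
By conjugation we may take $t>0$. With $\tau:=\lambda t$, Fourier inversion gives
\[
A_\lambda e^{it\Omega}=\int_\R G_\tau(y)\,e^{\Delta/\lambda^2}e^{iy\Omega^2/\lambda^2}\,dy,\qquad G_\tau(y):=\frac1{2\pi}\int\psi(x)e^{i(\tau\sqrt x-yx)}\,dx .
\]
For $y\in[\tau/4,2\tau]$ we use the bound $|G_\tau(y)|\le C\tau^{-1/2}$ given by van der Corput's lemma. The heat semigroup is a contraction of $\ell^\infty$. So, by Lemma \ref{bessel}, this range contributes to \eqref{disp} at most
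\[
C\tau^{-1/2}\sup_n\int_{\tau/4}^{2\tau}|K_{y/\lambda^2}(n)|\,dy\le C\tau^{-1/2}\lambda^2(\tau/\lambda^2)^{-1/2}=C\lambda^3\tau^{-1}.
\]
For the other values of $y$, the derivative of the phase has modulus at least $c(\tau+|y|)$ on the support of $\psi$, and its next two derivatives are $O(\tau)$. Two integrations by parts give $|G_\tau(y)|\le C(\tau+|y|)^{-2}$. The symbol of $e^{\Delta/\lambda^2}e^{iy\Omega^2/\lambda^2}$ has $L^1(\T^d)$ norm at most $C\lambda^d\le C\lambda^3$. Thus this range also contributes at most $C\lambda^3\tau^{-1}$, and \eqref{disp} follows.

Interpolating \eqref{disp} with the $\ell^2$ bound, and noting that $1-2/\tilde p=2/p$, we obtain
\[
\|A_\lambda e^{it\Omega}\|_{\ell^{\tilde p'}\to\ell^{\tilde p}}\le C\lambda^{4/p}|t|^{-2/p}.
\]
By the Hardy--Littlewood--Sobolev inequality, convolution with $|t|^{-2/p}$ maps $L^{p'}(\R)$ into $L^p(\R)$. The $TT^*$ argument then gives $\|A_\lambda^{1/2}e^{it\Omega}h\|_{L^p\ell^{\tilde p}}\le C\lambda^{2/p}\|h\|_2$. As $A_\lambda^{1/2}$ has a uniformly bounded inverse on the range of $P_\lambda$, we infer that $\|e^{it\Omega}h_\lambda\|_{L^p\ell^{\tilde p}}\le C\lambda^{2/p}\|h_\lambda\|_2$. Finally,
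\[
\|e^{it\Omega}h\|_{L^p\ell^{\tilde p}}\le C\sum_\lambda\lambda^{2/p}\min\{\|h\|_2,\ 2\lambda^{-1}\|Dh\|_2\}\le C\|h\|_2^{1-2/p}\|Dh\|_2^{2/p},
\]
by splitting the sum at $\lambda=\|Dh\|_2/\|h\|_2$.
\end{proof}

If $h=P_\lambda h$, then $\|Dh\|_2\le\lambda\|h\|_2$. Hence Theorem \ref{STGN} with $p=3,4,6$, together with Lemma \ref{transfer}, gives the following.

\begin{cor}
If $f=P_\lambda f\in\cV_\sigma$, then
\begin{equation}\label{str}
\lambda^{-2/3}\|f\|_{L^3\ell^6}+\lambda^{-1/2}\|f\|_{L^4\ell^4}+\lambda^{-1/3}\|f\|_{L^6\ell^3}\le C\|f\|_{\cV_\sigma}.
\end{equation}
\end{cor}

\section{The case $d\ge3$}\label{sec: high}

We solve \eqref{z} in a space which also records the size of the force. For continuous $f:\R\to\ell^2$, let
\[
[f]_\lambda^2:=\|f_\lambda\|_{\cV_\sigma}^2+\lambda^{-2}\|(\partial_t-i\sigma\Omega)f_\lambda\|_{L^2\ell^2}^2,\qquad \|f\|_{Z_\sigma}^2:=\sum_\lambda[f]_\lambda^2 .
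\]
The functions with finite norm form a Banach space $Z_\sigma$, and we write $Z:=Z_+$. Multipliers with bounded symbol act on $Z_\sigma$, and conjugation exchanges $Z_+$ and $Z_-$. Moreover $\|e^{it\Omega}h\|_Z=\|h\|_2$. For $f\in Z_\sigma$ the series $\sum_\lambda f_\lambda$ converges in $\ell^2$ uniformly in $t$, so that $e^{-i\sigma t\Omega}f(t)$ has limits as $t\to\pm\infty$. By \eqref{str}, and since $\sum_\lambda\lambda^{1/2}<\infty$,
\begin{equation}\label{emb}
\sup_t\|f(t)\|_2\le\|f\|_{Z_\sigma},\qquad \|f\|_{L^4\ell^4}\le C\|f\|_{Z_\sigma}.
\end{equation}

By a \emph{test family} in $\cV_\sigma$ we mean a family $(w^\nu)_\nu$ of functions with compact support in time, such that $w^\nu=P_\nu w^\nu$ and $\|w^\nu\|_{\cV_\sigma}\le1$.

\subsection{The quadratic forces}

Let
\[
\cT(\phi_1,\phi_2,\phi_3):=\int_\R\sum_{n\in\Z^d}(\phi_1\phi_2\phi_3)_n(t)\,dt .
\]
This converges absolutely if one factor is in $L^1\ell^2$ and the other two are in $L^\infty\ell^2$, as will always be the case.

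\begin{lem}\label{vanish}
There exists $c_0>0$ with the following property. Let $\lambda_1\le\lambda_2\le\lambda_3$, and let $\phi_j=P_{\lambda_j}\phi_j\in\cV_{\sigma_j}$, one of these functions having compact support in time. Then:
\begin{itemize}
\item[($i$)] if $\lambda_2<\lambda_3/4$, then $\cT(\phi_1,\phi_2,\phi_3)=0$;
\item[($ii$)] if $M=c_0\lambda_1\lambda_3^2$, then $\cT(Q_{<M}\phi_1,Q_{<M}\phi_2,Q_{<M}\phi_3)=0$.
\end{itemize}
\end{lem}

\begin{proof}
The sum over $n$ is an integral over the triples with $k^1+k^2+k^3=0$ and $\lambda_j/2<\Omega(k^j)\le\lambda_j$. If $\lambda_2<\lambda_3/4$ there are no such triples, by the first part of Lemma \ref{triad}. This proves ($i$).

By the second part of the same lemma, for small $c_0$ the quantity $\Phi:=\sum_j\sigma_j\Omega(k^j)$ satisfies $|\Phi|>3M$ on all these triples. Write $Q_{<M}\phi_j(t)=\int\chi_M(t-s_j)e^{i\sigma_jt\Omega}F_j(s_j)\,ds_j$. One of the $F_j$ is in $L^1\ell^2$ and all are in $L^\infty\ell^2$, so we may apply Fubini's theorem and integrate first in $t$. For fixed $s_j$ and $k^j$ the inner integral is
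\[
\int_\R e^{it\Phi}\prod_{j=1}^3\chi_M(t-s_j)\,dt .
\]
It vanishes, because the Fourier transform of the product is supported in $[-3M,3M]$.
\end{proof}

The next estimate is the core of the proof.

\begin{prop}\label{tri}
Let $f\in Z_{\sigma_1}$ and $g\in Z_{\sigma_2}$, and let $(w^\nu)$ be a test family in $\cV_{\sigma_3}$, the signs being arbitrary. Then
\[
\Big(\sum_\nu\nu^2|\cT(f,g,w^\nu)|^2\Big)^{1/2}\le C\|f\|_{Z_{\sigma_1}}\|g\|_{Z_{\sigma_2}}.
\]
\end{prop}

\begin{proof}
We may suppose that $f$ and $g$ have norm $1$ and, by approximation, that they have finitely many dyadic pieces. We expand $\cT(f,g,w^\nu)=\sum_{\lambda,\mu}\cT(f_\lambda,g_\mu,w^\nu)$ and consider the terms with $\mu\le\lambda$. The others are treated in the same way, exchanging $f$ and $g$.

Given $(\lambda,\mu,\nu)$, let $\alpha$ be the smallest and $\beta$ the largest of the three numbers. By Lemma \ref{vanish}-($i$), we can discard the triples whose middle element is less than $\beta/4$. Call $\phi_1,\phi_2,\phi_3$ the three factors in order of increasing frequency, with $\phi_1=g_\mu$ if $\mu\le\nu$, and $\phi_1=w^\nu$ if $\nu<\mu$. Let $M:=c_0\alpha\beta^2$. By Lemma \ref{vanish}-($ii$),
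\begin{equation}\label{split}
\begin{split}
\cT(\phi_1,\phi_2,\phi_3)={}&\cT(Q_{\ge M}\phi_1,\phi_2,\phi_3)+\cT(Q_{<M}\phi_1,Q_{\ge M}\phi_2,\phi_3)\\
&+\cT(Q_{<M}\phi_1,Q_{<M}\phi_2,Q_{\ge M}\phi_3).
\end{split}
\end{equation}
We have to multiply these terms by $\nu$, sum in $\lambda$ and $\mu$, and take the $\ell^2$ norm in $\nu$.

\smallskip

\noindent\emph{Step 1: the last two terms of \eqref{split}.} We estimate $Q_{<M}\phi_1$ in $L^3\ell^6$, the factor carrying $Q_{\ge M}$ in $L^2\ell^2$, and the remaining factor in $L^6\ell^3$. By H\"older's inequality, Lemma \ref{mod} and \eqref{str}, each of the two terms, multiplied by $\nu\le\beta$, has modulus at most
\[
C\beta\cdot\alpha^{2/3}\cdot(\alpha\beta^2)^{-1/2}\cdot\beta^{1/3}=C\alpha^{1/6}\beta^{1/3}.
\]
A bounded number of triples corresponds to each pair $(\alpha,\beta)$, and $\alpha\le\beta\le2\max\Omega$. Therefore the sum over all the triples is bounded by a constant.

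\smallskip

\noindent\emph{Step 2: the first term, when $\nu<\mu$.} Here $\alpha=\nu$, $\beta=\lambda$ and $\lambda/4\le\mu\le\lambda$. We use \eqref{mod1} for $w^\nu$, and the $L^4\ell^4$ bound in \eqref{str} for the other factors:
\[
\nu\,|\cT(Q_{\ge M}w^\nu,g_\mu,f_\lambda)|\le C\nu\,(\nu\lambda^2)^{-1/2}\lambda\,[f]_\lambda[g]_\mu=C\nu^{1/2}[f]_\lambda[g]_\mu .
\]
By the Cauchy--Schwarz inequality the sum in $\lambda$ and $\mu$ is at most $C\nu^{1/2}$, which is square summable in $\nu$.

\smallskip

\noindent\emph{Step 3: the first term, when $\mu\le\nu$.} Here $\alpha=\mu$ and $\nu/4\le\lambda\le4\nu$, while $\beta=\max\{\lambda,\nu\}$ does not depend on $\mu$. The factors $f_\lambda$ and $w^\nu$ do not depend on $\mu$ either. So for fixed $\lambda$ and $\nu$ the sum over $\mu$ equals $\cT(\gamma,f_\lambda,w^\nu)$, where
\[
\gamma:=\sum_{\mu\le\min\{\lambda,\nu\}}Q_{\ge c_0\mu\beta^2}\,g_\mu .
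\]
The summands are orthogonal in $L^2\ell^2$. By \eqref{mod2} and the definition of $[g]_\mu$,
\[
\|\gamma\|_{L^2\ell^2}^2\le C\sum_\mu(\mu\beta^2)^{-2}\mu^2[g]_\mu^2=C\beta^{-4}.
\]
Using again the $L^4\ell^4$ bound in \eqref{str}, we find
\[
\nu\,|\cT(\gamma,f_\lambda,w^\nu)|\le C\nu\,\beta^{-2}\lambda^{1/2}\nu^{1/2}[f]_\lambda\le C[f]_\lambda .
\]
The sum over $\lambda\in[\nu/4,4\nu]$ has bounded $\ell^2$ norm in $\nu$, since $\sum_\lambda[f]_\lambda^2=1$. This completes the proof.
\end{proof}

\subsection{The full nonlinearity}

For $z\in Z$ and $r=\im\cR z$, let
\[
\cI(z)(t):=-\int_0^te^{i(t-s)\Omega}D^*N(r(s))\,ds .
\]

\begin{lem}\label{contr}
There exists $C_1\ge1$ such that, if $\|z\|_Z,\|z'\|_Z\le1$, then
\[
\|\cI(z)-\cI(z')\|_Z\le C_1(\|z\|_Z+\|z'\|_Z)\|z-z'\|_Z .
\]
\end{lem}

\begin{proof}
Let $r':=\im\cR z'$, $G:=N(r')-N(r)$ and $I:=\cI(z)-\cI(z')$. Thus $(\partial_t-i\Omega)I=D^*G$ and $I(0)=0$. Let also $\Theta:=(\|z\|_Z+\|z'\|_Z)\|z-z'\|_Z$. By \eqref{emb} we have $|r|,|r'|\le1$ everywhere, so that \eqref{taylor} and \eqref{emb} give
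\begin{equation}\label{G}
\|G\|_{L^2\ell^2}+\|N^{(3)}(r)-N^{(3)}(r')\|_{L^{4/3}\ell^{4/3}}\le C\Theta .
\end{equation}
Since $\|P_\nu D^*G\|_2\le\nu\|P_\nu G\|_2$, it follows that $\sum_\nu\nu^{-2}\|(\partial_t-i\Omega)I_\nu\|_{L^2\ell^2}^2\le C\Theta^2$.

We estimate $\|I_\nu\|_{\cV_+}$ by duality. Let $F:=e^{-it\Omega}I_\nu$ and $t_0<\dots<t_J$. There exist $h_j=P_\nu h_j$, with $\sum_j\|h_j\|_2^2\le1$, such that
\[
\Big(\sum_j\|F(t_j)-F(t_{j-1})\|_2^2\Big)^{1/2}=\int_\R\langle G,D\phi\rangle\,dt,\qquad \phi(t):=e^{it\Omega}\sum_j\mathbf 1_{[t_{j-1},t_j)}(t)\,h_j .
\]
Each step of $e^{-it\Omega}\phi$ enters at most two nonzero increments of any partition, whence $\|\phi\|_{\cV_+}\le3$. As $F(0)=0$, the variation of $F$ also controls its supremum. The partitions can be chosen independently for each $\nu$, and so it is enough to prove that
\begin{equation}\label{dual}
\Big(\sum_\nu\Big|\int_\R\langle G,D\phi^\nu\rangle\,dt\Big|^2\Big)^{1/2}\le C\Theta
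\end{equation}
for every test family $(\phi^\nu)$ in $\cV_+$.

We write $-G=B(r+r',r-r')+\big(N^{(3)}(r)-N^{(3)}(r')\big)$. We have $\|D_a\phi^\nu\|_{\cV_+}\le\nu$, and hence $\|D\phi^\nu\|_{L^4\ell^4}\le C\nu^{3/2}$ by \eqref{str}. Together with \eqref{G}, this shows that the second summand satisfies \eqref{dual}. The first summand contributes
\[
\sum_{a=0}^db_a\,\nu\,\cT\big(r_a+r_a',\ r_a-r_a',\ \nu^{-1}\overline{D_a\phi^\nu}\big).
\]
Here $(\nu^{-1}\overline{D_a\phi^\nu})_\nu$ is a test family in $\cV_-$. Moreover $2i(r_a\pm r'_a)=\cR_a(z\pm z')-\overline{\cR_a(z\pm z')}$ is the sum of an element of $Z_+$ and an element of $Z_-$, both of norm at most $\|z\pm z'\|_Z$. Thus \eqref{dual} follows from Proposition \ref{tri}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eps_0:=1/(16C_1)$ and $\|h\|_2\le\eps_0$. By Lemma \ref{contr}, and since $\cI(0)=0$, the map $z\mapsto e^{it\Omega}h+\cI(z)$ sends the ball $\{\|z\|_Z\le2\eps_0\}$ into itself, with Lipschitz constant at most $4C_1\eps_0=1/4$. Its fixed point is a global solution of \eqref{z}, and by uniqueness it is the solution with $z(0)=h$. If $z'$ corresponds to another datum $h'$ with $\|h'\|_2\le\eps_0$, then
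\begin{equation}\label{lip}
\|z\|_Z\le2\|h\|_2,\qquad\|z-z'\|_Z\le2\|h-h'\|_2 .
\end{equation}

(1) The space-time bound follows from \eqref{lip} and \eqref{emb}, applied to $z$ and to the $\cR_az$. By \eqref{z}, both $z$ and $r$ are uniformly Lipschitz functions of $t$ with values in $\ell^2\subset\ell^4$. As they belong to $L^4\ell^4$, they tend to $0$ in $\ell^4$, and hence in $\ell^\infty$.

(2) The limits exist because $z\in Z$. Estimate \eqref{quad} follows from $\|\cI(z)\|_Z\le4C_1\|h\|_2^2$. Moreover,
\[
\Big|H-\frac12\|z(t)\|_2^2\Big|\le C\|r(t)\|_\infty\|r(t)\|_2^2\to0\qquad\text{as }t\to\pm\infty,
\]
whence $H=\frac12\|S_\pm h\|_2^2$.

(3) By \eqref{emb} and \eqref{lip},
\[
\|(S_\pm h-h)-(S_\pm h'-h')\|_2\le\|\cI(z)-\cI(z')\|_Z\le\frac12\|h-h'\|_2 ,
\]
so that $S_\pm$ is bi-Lipschitz. If $\|h_*\|_2\le\eps_0/2$, then $h\mapsto h_*-(S_\pm h-h)$ is a contraction of $\{\|h\|_2\le\eps_0\}$ into itself. Its fixed point satisfies $S_\pm h=h_*$.
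\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For nonnegative numbers $x_j$ we have $\sum_j\min\{x_j,1\}\ge\min\{\sum_jx_j,1\}$. The assumptions then give $H\ge c'\min\{\|z(0)\|_2^2,1\}$ for some $c'>0$. If $H<E_0:=c'\eps_0^2$, it follows that $\|z(0)\|_2<\eps_0$, and Theorem \ref{main} applies.
\end{proof}

\section{The case $d\le2$}\label{sec: low}

We test \eqref{quad} on long wave packets in the Korteweg--de Vries and Kadomtsev--Petviashvili scaling.

\begin{proof}[Proof of Proposition \ref{low}]
Let $b:=W'''(0)/2\ne0$, and fix $h\in\ell^2$ and $t>0$. For small $\eps$, the solution of \eqref{z} with datum $\eps h$ exists on $[0,t]$, and there it equals $\eps e^{is\Omega}h+O(\eps^2)$ in $\ell^2$. Substituting in Duhamel's formula, we obtain $e^{-it\Omega}z(t)=\eps h+\eps^2Y+O(\eps^3)$, where
\[
Y:=-b\sum_{a=1}^d\int_0^te^{-is\Omega}\nabla_a^*\big(\im\cR_ae^{is\Omega}h\big)^2\,ds .
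\]
If \eqref{quad} were true, letting $\eps\to0$ would give $\|Y\|_2\le C\|h\|_2^2$, with $C$ independent of $h$ and $t$.

For small $\lambda>0$, let $A:=[\lambda,2\lambda]$ if $d=1$, and $A:=[\lambda,2\lambda]\times[-\lambda^2,\lambda^2]$ if $d=2$. We choose $\hat h:=\mathbf 1_A$, and expand the square in the definition of $Y$. The terms containing a conjugate factor have Fourier support in $A-A$ or in $-(A+A)$, and both sets are disjoint from $A+A$. Hence, for $k\in A+A$ and with $k'':=k-k'$,
\[
\hat Y(k)=\frac b{4(2\pi)^d}\int_0^t\int_{A\cap(k-A)}\Gamma\,e^{is(\Omega(k')+\Omega(k'')-\Omega(k))}\,dk'\,ds,
\]
where
\[
\Gamma:=\sum_{a=1}^d(e^{-ik_a}-1)\,\frac{e^{ik'_a}-1}{\Omega(k')}\,\frac{e^{ik''_a}-1}{\Omega(k'')} .
\]
On $A$ and on $A+A$ we have $\Omega(k)=k_1+O(\lambda^3)$. Therefore $\Gamma=ik_1(1+O(\lambda))$ and $\Omega(k')+\Omega(k'')-\Omega(k)=O(\lambda^3)$.

We take $t=\theta\lambda^{-3}$, with a small $\theta>0$ independent of $\lambda$. Then, for small $\lambda$, the imaginary part of the integrand is at least $\lambda$. It follows that $|\hat Y|\ge c\lambda^{-2}\,\mathbf 1_A*\mathbf 1_A$ on $A+A$. Since $\|\mathbf 1_A*\mathbf 1_A\|_{L^2}\ge c|A|^{3/2}$ and $|A|\ge\lambda^{2d-1}$, we conclude that
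\[
\frac{\|Y\|_2}{\|h\|_2^2}\ge c\lambda^{-2}|A|^{1/2}\ge c\lambda^{d-5/2}.
\]
For $d\le2$ the right hand side diverges as $\lambda\to0^+$, a contradiction.
\end{proof}

\end{document}
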